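\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Maximal Inequalities for Graph-Dependent Empirical Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a maximal inequality for $\tau$-mixing data on an arbitrary graph that needs neither blocks nor a coloring. The chromatic number in the inequality of Gao and Pouzo is replaced by a sum of shell sizes weighted by single-site mixing coefficients, and their sup-norm complexity term disappears. For bounded finite classes on grids, the bound is optimal up to constants for every mixing profile. If the $L^{2p}$ bracketing entropy is of order $\varepsilon^{-\alpha}$ and dependence decays as the power $-\beta$ of the volume of balls, the optimal rate is $n^{-1/\kappa}$ with $\kappa=\max\{2,\ \max(\alpha,\frac{2p}{2p-1})+\frac1\beta\}$, up to logarithms in boundary cases. In particular, root-$n$ rates are possible on graphs of exponential growth. We also prove the extension to fractional colorings that Gao and Pouzo conjectured.
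\end{abstract}

\section{Introduction}

Uniform laws of large numbers and convergence rates for estimators rest on maximal inequalities. For data indexed by a graph, a general inequality of this kind was given by \citet[Theorem 2]{GP}. They split the $n$ nodes into blocks $B_m$ of size at most $q$, and color the blocks with $K_r$ colors so that blocks of one color are more than $r$ apart. For the empirical process $\G_n$ over a class $\F$, they obtain
\begin{equation}\label{eq:GP}
\E\sup_{f\in\F}\G_n(f)\lesssim \sqrt{K_r}\,\max_m\Gamma_p(B_m)\,\gamma_2(\F,\|\cdot\|_{2p})+\frac{K_rq}{\sqrt n}\,\gamma_1(\F,\|\cdot\|_\infty)+\sqrt n\,\bar\tau .
\end{equation}
Here $\gamma_1$ and $\gamma_2$ are chaining functionals, $\Gamma_p$ bounds the variance inflation within a block, and $\bar\tau$ is the cost of coupling blocks of one color to independent copies.

Two features limit \eqref{eq:GP}. First, the coloring works at one distance, so nearby blocks are charged as if they were fully dependent. On graphs of exponential growth, the resulting rate is polynomially slower than root-$n$ for every exponential rate of mixing. Second, $\gamma_1(\F,\|\cdot\|_\infty)$ is infinite for unbounded classes and for infinite classes of indicators.

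The main objective of this paper is to remove both limitations and to find the rates that are actually attainable. Let $\nu(r)$ bound the number of nodes at distance $r$ from a node, and let $\tau(r)$ measure the dependence of one observation on those at distance at least $r$. A special case of Theorem \ref{thm:main} is that, for every radius $R$ and every $p\in[1,\infty]$,
\begin{equation}\label{eq:intro}
\E\sup_{f\in\F}\G_n(f)\lesssim\Big(\sigma^\theta+\sum_{1\le r<R}\nu(r)\tau(r)^\theta\Big)^{1/2}\gamma_2\big(\F,\|\cdot\|_{2p}^{1-\theta/2}\big)+\sqrt n\,\tau(R),\qquad\theta=\frac{2p-2}{2p-1},
\end{equation}
where $\sigma$ is the $L^{2p}$ norm of the diameter of $\F$. Each pair of nodes is now charged at its own distance.

We use the theorem to determine the worst-case rate for bounded finite classes (Theorem \ref{thm:finite}) and for classes of polynomial entropy (Theorem \ref{thm:rates}). Suppose, for example, that shells grow like $e^{cr}$ and dependence decays like $e^{-br}$. For the classes covered by \eqref{eq:GP}, the effective sample size improves from $n^{2b/(2b+c)}$ to $n$ if $b>c$, and to $n^{2b/(b+c)}$, up to logarithms, if $b\le c$. These exponents are optimal. Separately, Proposition \ref{pro:frac} shows that \eqref{eq:GP} holds for fractional colorings.

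The upper bounds hold on every graph. The lower bounds match them on graphs with a covering property, such as grids and suitable unions of de Bruijn graphs. We do not determine the best bound for each individual graph, nor the exact power of the logarithm in the boundary cases of Theorem \ref{thm:rates}.

\paragraph{Related literature}
The closest work is \citet{GP}, whose setting we adopt. Colorings were used by \citet{Janson} for dependency graphs, and by \citet{LRZ} and \citet{ACN} under weak dependence. These bounds also use a single threshold of dependence.

For time series, \citet{DMR} extend the bracketing theorem of \citet{Oss} to summable $\beta$-mixing coefficients. \citet{Pouzo} treats $\tau$-mixing through blocks and retains a sup-norm complexity term. \citet{DM} allow slow $\beta$-mixing and obtain, for sup-norm entropy, the exponent $\max\{2,\alpha,1+1/\beta\}$. Theorem \ref{thm:rates} shows that under $\tau$-mixing the exponents $\alpha$ and $1/\beta$ add instead.

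Our proof borrows three ideas. Deleting neighbors in order of distance is the method behind the moment inequalities in \citet{Rio}, \citet{Ded} and \citet{DD}, extended to smooth Banach spaces by \citet{DMer}. Nested exponential weights on a tree come from online learning \citep{CBL,CL}; see also \citet{AA}. Truncating at a height that depends on the chaining level is taken from \citet{Oss}. What we add is a way to run these together under an $L^1$ mixing condition, with no loss in the number of chaining levels.

\section{Setup}

\paragraph{Graph-dependent data}
Let $(Z_i)_{i\in N_n}$ take values in a Polish space $\mathsf Z$, where $N_n=\{1,\dots,n\}$ is the node set of a graph with distance $d_n$. The labeling of the nodes is arbitrary. Fix positive integers $\nu(r)$, with $\nu(0)=1$, such that
\[
\max_i|\{j:d_n(i,j)=r\}|\le\nu(r),\qquad\text{and put}\qquad V(R):=\sum_{0\le r<R}\nu(r).
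\]
The upper bounds do not use the triangle inequality. In them, $d_n$ may be any symmetric function into $\{0,1,\dots,\infty\}$ that vanishes exactly on the diagonal.

\paragraph{Function class and empirical process}
Let $\F\ni0$ be a countable class of measurable functions with a finite, integrable envelope. Put
\[
\G_n(f):=n^{-1/2}\sum_{i\in N_n}\{f(Z_i)-\E f(Z_i)\},\qquad \mathcal E_n:=n^{-1/2}\,\E\sup_{f\in\F}\G_n(f).
\]
We write $\|g\|_{2p}:=\max_i\|g(Z_i)\|_{L^{2p}}$. Constants in $\lesssim$ are universal unless stated otherwise.

\subsection{$\tau$-mixing on graph-dependent data}

Equip $\mathsf Z^m$ with the pseudometric $d_\F(z,z'):=\sup_{f\in\F}\sum_{s\le m}|f(z_s)-f(z_s')|$. The coefficient of \citet{DP} between a $\sigma$-field $\M$ and a random element $X$ of $\mathsf Z^m$ is
\[
\tau(\M,X):=\E\sup_g\big|\E[g(X)\mid\M]-\E g(X)\big|,
\]
where $g$ ranges over the measurable $1$-Lipschitz functions for $d_\F$. It is at most $\E\,d_\F(X,X')$ for any copy $X'$ of $X$ that is independent of $\M$.

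We need this coefficient only for single observations. Let $\M_{i,r}:=\sigma(Z_j:j\le i,\ d_n(i,j)\ge r)$ and, for $r\ge1$,
\[
\tau_i(r):=\tau(\M_{i,r},Z_i),\qquad\tau(r):=\frac1n\sum_{i\in N_n}\tau_i(r).
\]
Set $\tau(0):=\infty$, so that $\tau(\cdot)$ is nonincreasing. The primitive coefficient of \citet{GP} is
\[
\tau_\F(r,q):=\sup\big\{|B|^{-1}\tau(\sigma(Z_A),Z_B):\ d_n(A,B)\ge r,\ 1\le|B|\le q\big\}.
\]
Clearly $\tau(r)\le\tau_\F(r,1)$. Our upper bounds use only $\tau(r)$, while the examples in Theorems \ref{thm:finite} and \ref{thm:rates} satisfy the same decay conditions for $\tau_\F(r,q)$ with every $q$.

\section{Smoothing Result}

We replace the supremum by a smooth convex function adapted to a tree. Take a finite rooted tree whose leaves all have depth $L\ge1$. We write $A$ for an internal vertex, $A^-$ for its parent, $k_A$ for its number of children, and $A\ni f$ if the leaf $f$ lies below $A$. For a vector $x$ indexed by the leaves, let $\osc_Ax:=\max_{f,f'\in A}|x(f)-x(f')|$.

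Fix numbers $\lambda_A>0$ with $\lambda_A\ge\sqrt2\,\lambda_{A^-}$. Define $\Phi_f(x):=x(f)$ at the leaves, and
\[
\Phi_A(x):=\frac1{\lambda_A}\log\Big(\frac1{k_A}\sum_{B\text{ child of }A}e^{\lambda_A\Phi_B(x)}\Big).
\]
Let $\Phi$ be the function at the root and $w_x:=\nabla\Phi(x)$. Call a vector $g$ \emph{$c$-graded} if $g(f)=\sum_{A\ni f}g_A$, where all $g_A\ge0$ and $g_A\le c/\lambda_{A^-}$ for every $A$ other than the root.

\begin{lemma}\label{lem:smooth}
The function $\Phi$ is convex, $\Phi(0)=0$, and $w_x$ is a probability vector. Moreover:
\begin{enumerate}
\item $\Phi(x)\ge x(f)-\sum_{A\ni f}\lambda_A^{-1}\log k_A$ for every leaf $f$.
\item $|\nabla^2\Phi(x)[u,v]|\le\sum_fw_x(f)\sum_{A\ni f}\lambda_A\,\osc_Au\,\osc_Av$.
\item Suppose $\osc_Au\le\sigma_A+b_A$, where $\sigma_A,b_A\ge0$, $\lambda_Ab_A\le1/10$, and $\sum_{A\ni f}\lambda_A\sigma_A\le1$ for every $f$. Then every $c$-graded $g$ satisfies
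\[
\ip{w_{x+u}}{g}\lesssim\ip{w_x}{g}+c\sum_fw_x(f)\sum_{A\ni f}\lambda_Ab_A^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:smooth}.\end{proof}

\paragraph{From time series to graph-dependent data}
The use of the lemma is easiest to see for a tree of depth one and functions bounded by one. Let $X_i$ be the centered vector $(f(Z_i)-\E f(Z_i))_f$ and $S_i:=X_1+\dots+X_i$. Convexity gives $\E\Phi(S_n)\le\sum_i\E\ip{w_{S_i}}{X_i}$.

Now delete from $S_i$ the nodes at distance $0,1,\dots,R-1$ from $i$, one shell at a time. Deleting shell $r$ moves $w$ by $O(\lambda\nu(r))$ in $\ell^1$. For $r\ge1$ this change is $\M_{i,r}$-measurable, so its pairing with $X_i$ has expectation $O(\lambda\nu(r)\tau_i(r))$. What remains at the end costs $\tau_i(R)$. No two nodes ever need to be made independent, so no coloring is required. Part 3 of the lemma lets us carry this argument through a whole chain when the increments are only square integrable.

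\section{Maximal Inequality}

\paragraph{Measure of complexity}
An admissible sequence is an increasing sequence of partitions $T_l$ of $\F$ with $T_0=\{\F\}$ and $|T_l|\le2^{2^l}$. The diameter function of a cell $A$ is $D_A:=\sup_{f,f'\in A}|f-f'|$, and $D_l(f)$ is that of the cell of $T_l$ containing $f$. For a functional $\ell$, put
\[
\gamma_a(\F,\ell):=\inf_{(T_l)}\sup_{f\in\F}\sum_{l\ge0}2^{l/a}\,\ell(D_l(f)).
\]
This is the smallest of the functionals $\gamma_{a,b}$, $b\ge1$, of \citet{GP}. A \emph{weight} is a family $\omega_l(f)>0$ that is nonincreasing in $l$ and depends on $f$ only through its cell in $T_l$.

\paragraph{The cost of a pair}
For a function $D\ge0$ and $t\in[0,\infty)$, define
\[
\rho(D,t):=\inf_{s\ge0}\Big\{st+\max_i\E\,(D(Z_i)-s)_+^2\Big\},\qquad\rho(D,\infty):=\|D\|_2^2 .
\]
This is a variant of the covariance bound of \citet{DD}. For $p\in[1,\infty]$ let $\theta:=(2p-2)/(2p-1)\in[0,1]$, so that $2-\theta$ is the conjugate exponent of $2p$. With the convention $0^0=1$,
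\begin{equation}\label{eq:rho}
\rho(D,t)\le2\,\|D\|_{2p}^{2-\theta}\min\{t,\|D\|_{2p}\}^\theta .
\end{equation}
Indeed, take $s=0$ if $p=1$ or $t\ge\|D\|_{2p}$. Otherwise take $s=\|D\|_{2p}^{2-\theta}t^{\theta-1}$ and, for finite $p$, use $(D-s)_+^2\le D^{2p}s^{2-2p}$.

\begin{theorem}\label{thm:main}
For all integers $R\ge1$ and $L\ge0$, every admissible sequence and every weight,
\begin{align*}
\E\sup_{f\in\F}\G_n(f)\lesssim{}&\sup_{f}\sum_{l<L}2^{l/2}\omega_l(f)+\sum_{0\le r<R}\nu(r)\sup_f\sum_{l<L}2^{l/2}\,\frac{\rho(D_l(f),\tau(r))}{\omega_l(f)}\\
&+\sqrt n\,\tau(R)+\sqrt n\,\sup_f\|D_L(f)\|_1 .
\end{align*}
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Two choices of weight cover our applications.

\begin{corollary}\label{cor:forms}
Let $p\in[1,\infty]$ and $R\ge1$.
\begin{enumerate}
\item With $\sigma:=\|D_\F\|_{2p}$ and $\Lambda:=\sum_{r<R}\nu(r)\min\{\tau(r),\sigma\}^\theta$,
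\[
\E\sup_f\G_n(f)\lesssim\sqrt\Lambda\;\gamma_2\big(\F,\|\cdot\|_{2p}^{1-\theta/2}\big)+\sqrt n\,\tau(R).
\]
\item Suppose $\sup_f\|D_l(f)\|_{2p}\le e_l$ for a positive nonincreasing sequence $(e_l)$. Put $\Sigma(e):=\sum_{r<R}\nu(r)\min\{1,\tau(r)/e\}^\theta$. Then, for every $L$,
\[
\E\sup_f\G_n(f)\lesssim\sum_{l<L}2^{l/2}e_l\sqrt{\Sigma(e_l)}+\sqrt n\,\{\tau(R)+e_L\}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Use \eqref{eq:rho}. For part 1, take $\omega_l(f)=\sqrt\Lambda\,\|D_l(f)\|_{2p}^{1-\theta/2}+\varepsilon2^{-l}$, then let $L\to\infty$ and $\varepsilon\to0$. For part 2, take $\omega_l=e_l\sqrt{\Sigma(e_l)}$, which is nonincreasing because $e^2\Sigma(e)$ increases with $e$.
\end{proof}

\paragraph{Benchmark I: Colorings and fractional colorings}
For independent data, part 1 with $p=R=1$ is Ossiander's theorem in the generic chaining form of \citet{Tal}. For colorings, we obtain the following strengthening of \eqref{eq:GP}.

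Let $B_1,\dots,B_M$ be a partition of $N_n$ into blocks of size at most $q$. A fractional $r$-coloring consists of sets $C_k\subseteq[M]$, each indexing blocks more than $r$ apart, and numbers $a_k>0$ with $\sum_{k:C_k\ni m}a_k=1$ for every $m$. Put
\[
K^*:=\sum_ka_k,\qquad\bar\tau^*:=\frac1n\sum_ka_k\sum_{m\in C_k}\tau\big(\sigma(Z_{B_{m'}}:m'\in C_k,\ m'<m),\,Z_{B_m}\big).
\]
Let $\Gamma$ satisfy $\operatorname{Var}(\sum_{i\in B_m}g(Z_i))\le\Gamma^2|B_m|\,\|g\|_{2p}^2$ for all $m$ and all $g\in\F-\F$. By \citet[Lemma 4.1]{GP}, one may take $\Gamma\lesssim\max_m\Gamma_p(B_m)$.

\begin{proposition}\label{pro:frac}
For every fractional $r$-coloring,
\[
\E\sup_f\G_n(f)\lesssim\sqrt{K^*}\,\Gamma\,\gamma_2(\F,\|\cdot\|_{2p})+\frac{K^*q}{\sqrt n}\,\gamma_1(\F,\|\cdot\|_\infty)+\sqrt n\,\bar\tau^*.
\]
If the blocks are singletons, then $\E\sup_f\G_n(f)\lesssim\sqrt{K^*}\,\gamma_2(\F,\|\cdot\|_2)+\sqrt n\,\bar\tau^*$.
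\end{proposition}
\begin{proof}See Appendix \ref{app:bench}.\end{proof}

The first bound is the extension conjectured after Corollary 1 of \citet{GP}, and it reduces to \eqref{eq:GP} when all $a_k=1$. It follows from Janson's decomposition and classical chaining. Unlike Theorem \ref{thm:main}, it can exploit small covariances within blocks. The second bound follows from Theorem \ref{thm:main}, and shows that the $\gamma_1$ term is redundant for singleton blocks.

\paragraph{Benchmark II: Time series}
The norm of \citet{DMR} suggests a simpler inequality, in which the sum over $r$ in Theorem \ref{thm:main} is moved inside the supremum over $f$. That inequality is false, already on a path.

\begin{proposition}\label{pro:false}
For each integer $K\ge2$ there are data on a path with $K^{4K}$ nodes, a finite class, an admissible sequence and a radius $R$ such that $\tau(R)=0$ and $\E\sup_f\G_n(f)\ge1/4$, while, with $\nu(r)=2$ for $r\ge1$,
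\[
\sup_f\sum_{l\ge0}2^{l/2}\Big\{\sum_{r<R}\nu(r)\rho(D_l(f),\tau(r))\Big\}^{1/2}\lesssim K^{-1/2}.
\]
\end{proposition}
\begin{proof}See Appendix \ref{app:bench}.\end{proof}

\subsection{Geometric Structure of Graphs}

The lower bounds need balls that can be packed efficiently. Say that the graph is \emph{$C_0$-coverable at radius $r$}, where $C_0\ge1$, if $N_n$ can be partitioned into at most $C_0n/V(r+1)$ sets of diameter at most $r$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item On the grid $\{1,\dots,m\}^d$ one can take $\nu(r)\asymp r^{d-1}$ for $r\ge1$. The grid is then $C_0$-coverable at every radius $r\le dm$. The constants depend only on $d$.
\item On a disjoint union of undirected de Bruijn graphs of order $r_0$ over $k\ge2$ letters, one can take $\nu(r)=16k^r$ for $r\ge1$. The union is then $33$-coverable at radius $r_0$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

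\section{Optimal Rates and Effective Sample Size}

\subsection{Finite classes}

Let $H\ge1$ be an integer, and let $1=t(0)\ge t(1)\ge\cdots$ be a sequence that is eventually zero. Put
\[
\mathfrak r_n:=\min_{R\ge0}\bigg\{\Big(\frac Hn\sum_{r<R}\nu(r)t(r)\Big)^{1/2}+t(R)\bigg\}.
\]

\begin{theorem}\label{thm:finite}
\begin{enumerate}
\item If $|\F|\le2^H$, $|f|\le1$ for all $f\in\F$, and $\tau(r)\le t(r)$ for $r\ge1$, then $\mathcal E_n\lesssim\mathfrak r_n$.
\item Suppose the graph is $C_0$-coverable at every $r$ with $t(r)>0$. Then there are such a class and identically distributed data with $\tau_\F(r,q)\le t(r)$ for all $r,q\ge1$ and $\mathcal E_n\gtrsim\mathfrak r_n/\sqrt{C_0}$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

Thus, for bounded finite classes on growing grids, a mixing profile $t$ guarantees the root-$n$ rate if and only if $\sum_r\nu(r)t(r)<\infty$.

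\subsection{Classes of polynomial entropy}

Let $\alpha,\beta>0$ and $p\in[1,\infty]$. Assume that, for some admissible sequence,
\begin{equation}\label{eq:poly}
\sup_f\|D_l(f)\|_{2p}\le2^{-l/\alpha}\quad(l\ge0),\qquad\tau(r)\le V(r+1)^{-\beta}\quad(r\ge1).
\end{equation}
Multiplicative constants can be absorbed by rescaling $\F$. The first condition then holds whenever the bracketing entropy for $\|\cdot\|_{2p}$ is $O(\varepsilon^{-\alpha})$. Put
\[
\kappa_0:=\max\{\alpha,2-\theta\}+1/\beta,\qquad\kappa:=\max\{2,\kappa_0\}.
\]

\begin{theorem}\label{thm:rates}
Let $n\ge2$. The constants below depend only on $\alpha,\beta,p$ and $C_0$.
\begin{enumerate}
\item On every graph, \eqref{eq:poly} implies $\mathcal E_n\lesssim n^{-1/\kappa}$, except in the boundary cases $\kappa_0=2$ and $(\kappa_0>2,\ \alpha=2-\theta)$. In those cases, $\mathcal E_n\lesssim n^{-1/\kappa}(\log n)^{3/2}$.
\item Suppose that $\kappa=2$, or that the graph is $C_0$-coverable at a radius $r_0$ with $C_0^{-1}\le V(r_0+1)\,n^{-1/(\beta\kappa)}\le C_0$. Then there are a finite class and identically distributed data that satisfy \eqref{eq:poly}, even with $\sup_q\tau_\F(r,q)$ in place of $\tau(r)$, and have $\mathcal E_n\gtrsim n^{-1/\kappa}$.
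\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

Since $\beta\kappa>1$, Lemma \ref{lem:geom} shows that part 2 applies to every cubic grid. When $n$ is a power of $k$, it also applies to a union of de Bruijn graphs of suitable order.

\subsection{Effective sample size}

Outside the boundary cases, the worst-case effective sample size $\mathcal E_n^{-2}$ is of order $n^{2/\kappa}$.

\paragraph{Polynomial-growth graphs}
If $\nu(r)\asymp r^{d-1}$ and $\tau(r)\lesssim r^{-b}$, then $\beta=b/d$. For $p=\infty$, the root-$n$ rate holds when $\max\{\alpha,1\}+d/b<2$, with no $\alpha$-mixing assumption, and it can fail when this sum exceeds $2$. In particular, summable dependence together with $\alpha<2$ is not enough.

\paragraph{Exponential-growth graphs}
If $\nu(r)\asymp e^{cr}$ and $\tau_\F(r,1)\lesssim e^{-br}$, then $\beta=b/c$. Inequality \eqref{eq:GP} requires $\gamma_1(\F,\|\cdot\|_\infty)<\infty$, and this implies the entropy condition in \eqref{eq:poly} with $\alpha=1$ and $p=\infty$. Hence the effective sample size is at least of order
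\[
n\quad\text{if }b>c,\qquad n^{2b/(b+c)}(\log n)^{-3}\quad\text{if }b\le c .
\]
\citet[Section 5.2]{GP} obtain $n^{2b/(2b+c)}$ from this rate of decay. By part 2 of Theorem \ref{thm:rates}, the new exponents cannot be improved when $e^c$ is an integer.

\section{Examples}

\subsection{Empirical distribution function}

Let the $Z_i$ be real and identically distributed, and let $\F$ consist of $0$ and the indicators of rational half-lines. Then $\gamma_1(\F,\|\cdot\|_\infty)=\infty$, so \eqref{eq:GP} gives no information. The bracketing numbers are polynomial for each finite $p$, so we may take $\alpha$ small and $p$ large in Theorem \ref{thm:rates}. The empirical distribution function therefore converges uniformly at the root-$n$ rate, on any graph, whenever $\tau(r)\lesssim V(r+1)^{-\beta}$ for some $\beta>1$.

\subsection{Network autoregressive model}

Consider the layered model $Z=aWZ+\xi$ of \citet[Section 6.1]{GP}. The shocks are IID and integrable, and $W\ge0$ has row sums at most $\zeta/|a|$ with $\zeta<1$. There are $L_n$ layers of size at most $q_n$, and each node draws on its own layer and the $J\ge1$ preceding ones. Outcomes lie in a compact interval, and $\F$ lies in a H\"older ball of smoothness $s>1$.

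Label the nodes by layer. For $i\ne j$, let $d_n(i,j)$ be one plus the difference between their layers, so that $\nu(r)=2q_n$ is allowed. Resampling the shocks at least $r-1$ layers upstream changes $Z_i$ only through the powers $W^k$ with $k\ge(r-1)/J$. Hence $\tau(r)\lesssim\zeta^{(r-1)/J}$, and $\tau(L_n+1)=0$. The sup-norm entropy of $\F$ is $O(\varepsilon^{-1/s})$, so $\gamma_2(\F,\|\cdot\|_\infty^{1/2})<\infty$. Part 1 of Corollary \ref{cor:forms} gives
\[
\mathcal E_n\lesssim\sqrt{q_n\min\{J,L_n\}/n},
\]
with a constant depending on $\zeta$, $\E|\xi_1|$ and the H\"older ball. The bound in \citet{GP} has $J\log n$ in place of $J$.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

Convexity, $\Phi(0)=0$ and part 1 follow by induction on the depth. Let $\pi_x(B\mid A)\propto e^{\lambda_A\Phi_B(x)}$ be a probability on the children of $A$. Then $\nabla\Phi_A=\sum_B\pi_x(B\mid A)\nabla\Phi_B$ is a probability vector on the leaves below $A$. Also, $w_x(A):=\sum_{f\in A}w_x(f)$ is the product of the transition probabilities from the root to $A$. Differentiating again,
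\[
\nabla^2\Phi_A[u,v]=\sum_B\pi_x(B\mid A)\nabla^2\Phi_B[u,v]+\lambda_A\operatorname{Cov}_{B\sim\pi_x(\cdot\mid A)}\big(\ip{\nabla\Phi_B}{u},\ip{\nabla\Phi_B}{v}\big).
\]
The covariance is at most $\osc_Au\,\osc_Av$ in absolute value, which gives part 2.

For part 3, the derivative of $\log\pi_x(B\mid A)$ in the direction $u$ is $\lambda_A\ip{\nabla\Phi_B-\nabla\Phi_A}{u}\le\lambda_A\osc_Au$. Fix a path $A_0,\dots,A_{L-1}$ from the root, index all quantities by depth, and put $a_k:=\lambda_kb_k$. Then
\[
w_{x+u}(A_l)\le e\,E_l\,w_x(A_l),\qquad E_l:=\exp\Big(\sum_{k<l}a_k\Big).
\]
If $a_k\le0.9^{l-k}$ for all $k<l$, then $E_l\le e^9$. Otherwise let $k$ be the first index with $a_k>0.9^{l-k}$. Then $E_l\le e^9e^{(l-k)/10}\le e^9a_k^2\mu^{l-k}$, where $\mu:=e^{0.1}/0.81<\sqrt2$. In both cases $E_l\le e^9(1+\sum_{k<l}a_k^2\mu^{l-k})$. For $k<l$ we have $g_l\le c/\lambda_{l-1}\le c\,2^{-(l-1-k)/2}/\lambda_k$, and so
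\[
\sum_lE_lg_l\lesssim\sum_lg_l+c\sum_ka_k^2/\lambda_k=\sum_lg_l+c\sum_k\lambda_kb_k^2 .
\]
Since $\ip{w_{x+u}}{g}=\sum_Aw_{x+u}(A)g_A$, averaging over paths with respect to $w_x$ proves part 3. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Assume that the right-hand side is finite. Let $\eta\in(0,1/90]$ be a universal constant, to be chosen in Step 7. The letter $C$ denotes universal constants that do not depend on $\eta$. Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the maximum norm.

\paragraph{Step 1: Reduction to a tree}
For $B\in T_L$ put $u_B:=\sup_{f\in B}f$. If $f\in B$, then $\G_n(f)\le\G_n(u_B)+\sqrt n\,\|D_B\|_1$. This accounts for the last term in the theorem and settles the case $L=0$.

For $L\ge1$, use the tree whose vertices at depth $l$ are the cells of $T_l$. From now on $f$ denotes a leaf. Let $Y_i:=(u_B(Z_i))_{B\in T_L}$. This is a $1$-Lipschitz function of $Z_i$, from $d_\F$ to $\|\cdot\|$, and $\osc_AY_i\le D_A(Z_i)$. For $A$ at depth $l<L$, with weight $\omega_A$, put $\lambda_A:=2^{l/2}/(\sqrt n\,\omega_A)$. Then $\lambda_A\ge\sqrt2\lambda_{A^-}$. Define
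\[
\phi(r):=\max_f\sum_{A\ni f}\lambda_A\,\rho(D_A,\tau(r)),\qquad W:=\sum_{r<R}\nu(r)\phi(r).
\]
Since $\log k_A\le2^{l+1}$, part 1 of Lemma \ref{lem:smooth} reduces the theorem to
\begin{equation}\label{eq:goal}
\E\,\Phi\Big(\sum_i(Y_i-\E Y_i)\Big)\lesssim n\{W+\tau(R)\}.
\end{equation}

\paragraph{Step 2: Choice of radius and thresholds}
We may assume that $R=1$ or $\tau(R-1)>2W/\eta$. If this fails, replace $R$ by the smallest $R'\ge1$ with $\tau(R')\le2W/\eta$. This does not increase $W$, so the new radius has the required property. The right-hand side of \eqref{eq:goal} grows by a factor of at most $1+2/\eta$.

Put $s_{A,0}:=0$. For $1\le r<R$, let $s_{A,r}$ be the smallest minimizer in the definition of $\rho(D_A,\tau(r))$, which exists because $\tau(r)>0$. If $s,s'$ are minimizers for $t,t'$, adding the two optimality inequalities gives $(t-t')(s-s')\le0$. So $s_{A,r}$ is nondecreasing in $r$.

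Write $V:=V(R)$, $s_A:=s_{A,R-1}$ and $t_A:=\eta/(V\lambda_A)$. As $\phi$ is nonincreasing, $V\phi(R-1)\le W$. For $R>1$ we also have $\tau(R-1)\sum_{A\ni f}\lambda_As_A\le\phi(R-1)$. Therefore, for every $R$ and $f$,
\begin{equation}\label{eq:thr}
V\sum_{A\ni f}\lambda_As_A\le\eta/2,\qquad\text{and in particular}\qquad s_A\le t_A/2 .
\end{equation}

\paragraph{Step 3: Truncation}
For a vector $y$, put $\Delta_A(y):=\min\{\osc_Ay,t_A\}$ and
\begin{gather*}
\tilde y(f):=\min\Big\{y(f),\ \min_{A\ni f}\big(\min_{f'\in A}y(f')+t_A\big)\Big\},\qquad e(y)(f):=\max_{A\ni f}(\osc_Ay-t_A)_+,\\
h_r(y)(f):=\sum_{A\ni f}\lambda_A(\Delta_A(y)-s_{A,r})_+^2\qquad(0\le r<R).
\end{gather*}
Note that $h_r$ is nonincreasing in $r$. These maps have four further properties.

(a) We have $\tilde y\le y\le\tilde y+e(y)$. Each coordinate of $\tilde y$ is $1$-Lipschitz in $y$, and each coordinate of $e(y)$ is $2$-Lipschitz. This is immediate from the definitions.

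(b) We have $\osc_A\tilde y\le\Delta_A(y)$ and $\osc_Ae(y)\le\Delta_A(y)$. For $f\in A$, the terms indexed by $A$ and its ancestors do not depend on $f$. In $\tilde y$ their minimum is at most $\min_Ay+t_A$, and the minimum of the other terms lies in $[\min_Ay,\max_Ay]$. In $e(y)$ their maximum is at least $(\osc_Ay-t_A)_+$, and the other terms are at most $\osc_Ay$.

(c) The vector $h_r(y)$ is $(\eta/V)^2$-graded, because $\lambda_At_A^2=(\eta/V)^2/\lambda_A$. The vector $e(y)$ is $(\eta/V)$-graded. Indeed, its running maximum along a path increases by at most $t_{A^-}$ at $A$, because $\osc_Ay\le\osc_{A^-}y$.

(d) We have $\osc_Ah_r(y)\le(7\eta/V)\Delta_A(y)$, and there is a $(28\eta/V)$-Lipschitz map $\hat h_r$ with $h_r\le\hat h_r\le2h_r$. To see this, note that $t_A$ decreases by a factor of at least $\sqrt2$ at each step of a path. Hence, for $\delta\ge0$,
\[
\sum_{A\ni f}\lambda_A\min\{\delta,t_A\}^2=\frac\eta V\sum_{A\ni f}\frac{\min\{\delta,t_A\}^2}{t_A}\le\frac{7\eta}V\,\delta .
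\]
The first claim follows because $\Delta_B\le\min\{\Delta_A,t_B\}$ for $B$ below $A$. Next, $|\Delta_A(y')-\Delta_A(y)|\le\min\{2\|y-y'\|,t_A\}$ gives $h_r(y')\le2h_r(y)+(28\eta/V)\|y-y'\|$. Let $\hat h_r(y')$ be the coordinatewise infimum of the right-hand side over $y$.

\paragraph{Step 4: A compensated sum}
Let $\mathcal N_i:=\{j\le i:d_n(i,j)<R\}$, and write $h_{ij}:=h_{d_n(i,j)}$. For $j\le i$ put
\[
\xi_{j,i}:=\tilde Y_j+e(Y_j)+\frac1\eta\sum_{k>i:\ j\in\mathcal N_k}h_{kj}(Y_j),\qquad x_i:=\sum_{j\le i}(\xi_{j,i}-\E\tilde Y_j).
\]
The last term of $\xi_{j,i}$ is a reserve, deposited when $j$ arrives and released as its later neighbors arrive. The vector $\xi_{j,i}$ depends only on $Y_j$. By (b) and (d),
\begin{equation}\label{eq:xi}
\osc_A\xi_{j,i}\le9\Delta_A(Y_j).
\end{equation}
We have $x_0=0$, and $x_n\ge\sum_i(Y_i-\E Y_i)$ by (a). Since $\Phi$ is nondecreasing, it suffices to bound $\E\Phi(x_n)$. Define
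\[
X_i:=\tilde Y_i-\E\tilde Y_i,\qquad G_i:=\sum_{j\in\mathcal N_i}\{h_{ij}(Y_j)+h_{ij}(Y_i)\},\qquad\Psi:=e+\frac2\eta\sum_{r<R}\nu(r)h_r .
\]
Directly from the definitions,
\[
x_i-x_{i-1}=X_i+e(Y_i)+\frac1\eta\Big\{h_0(Y_i)+\sum_{j:\,d_n(i,j)<R}h_{ij}(Y_i)-G_i\Big\}\le X_i+\Psi(Y_i)-\frac{G_i}\eta .
\]
Put $M_i:=\ip{w_{x_i}}{G_i}$, a bounded nonnegative variable. Convexity gives
\begin{equation}\label{eq:step}
\Phi(x_i)-\Phi(x_{i-1})\le\ip{w_{x_i}}{X_i}+\ip{w_{x_i}}{\Psi(Y_i)}-M_i/\eta .
\end{equation}

\paragraph{Step 5: Stability of the weights}
Fix $i$, and let $\mathcal X$ be the set of vectors $x_i-\sum_{j\in\mathcal N_i}z_j\xi_{j,i}$ with all $z_j\in[0,1]$. By \eqref{eq:xi}, the difference $u$ of two such vectors satisfies $\osc_Au\le\sigma_A+b_A$, where
\[
\sigma_A:=9Vs_A,\qquad b_A:=9\sum_{j\in\mathcal N_i}(\Delta_A(Y_j)-s_A)_+ .
\]
Here $\lambda_Ab_A\le9\eta\le1/10$, and $\sum_{A\ni f}\lambda_A\sigma_A\le1$ by \eqref{eq:thr}. By Cauchy--Schwarz and $h_{R-1}\le h_{ij}$, we have $\sum_{A\ni f}\lambda_Ab_A^2\le81V\,G_i(f)$. Part 3 of Lemma \ref{lem:smooth} now gives
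\begin{equation}\label{eq:stab}
\ip{w_{x'}}{g}\le C\ip{w_x}{g+cVG_i}\qquad\text{for all }x,x'\in\mathcal X\text{ and all $c$-graded }g .
\end{equation}
Apply this with $x=x_i$ and $g=h_{ij}(Y_j)+h_{ij}(Y_i)$, which is $2(\eta/V)^2$-graded. Summing over the at most $V$ nodes $j$, we find that for any points $x'_j\in\mathcal X$,
\begin{equation}\label{eq:stab2}
\sum_{j\in\mathcal N_i}\ip{w_{x'_j}}{h_{ij}(Y_j)+h_{ij}(Y_i)}\le CM_i .
\end{equation}
In particular, $\ip{w_x}{G_i}\le CM_i$ for every $x\in\mathcal X$.

\paragraph{Step 6: Deleting shells}
For $0\le r\le R$, put $x^{(r)}:=x_i-\sum_{j\in\mathcal N_i:\,d_n(i,j)<r}\xi_{j,i}$ and $v_r:=\E[X_i\mid\M_{i,r}]$. The vector $x^{(r)}$ is $\M_{i,r}$-measurable, and $x^{(0)}=x_i$. By (a), $\E\|v_r\|\le\tau_i(r)$ for $r\ge1$. Hence
\[
\E\ip{w_{x_i}}{X_i}\le\tau_i(R)+\sum_{r<R}\E\ip{w_{x^{(r)}}-w_{x^{(r+1)}}}{v_r}.
\]
Let $x^{(r)}_z$, $z\in[0,1]$, be the segment from $x^{(r+1)}$ to $x^{(r)}$. It lies in $\mathcal X$ and is $\M_{i,r}$-measurable. By part 2 of Lemma \ref{lem:smooth} and \eqref{eq:xi}, the $r$-th term of the last sum is at most
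\[
9\sum_{j\in\mathcal N_i:\,d_n(i,j)=r}\ \int_0^1\E\sum_fw_{x^{(r)}_z}(f)\sum_{A\ni f}\lambda_A\,\Delta_A(Y_j)\,\osc_Av_r\,dz .
\]
For $a,y,s\ge0$,
\[
ay\le sy+(a-s)_+^2+\tfrac14y^2\le2sy+(a-s)_+^2+\tfrac14(y-2s)_+^2 .
\]
We use this with $a=\Delta_A(Y_j)$, $y=\osc_Av_r$ and $s=s_{A,r}$. We have $y\le2\|v_r\|$. By (b), also $y\le\E[\Delta_A(Y_i)\mid\M_{i,r}]+\E\Delta_A(Y_i)$, so Jensen's inequality gives
\[
\tfrac14(y-2s)_+^2\le\E\big[(\Delta_A(Y_i)-s)_+^2\mid\M_{i,r}\big]+\E(\Delta_A(Y_i)-s)_+^2 .
\]
The weights are $\M_{i,r}$-measurable, so the conditional expectation can be removed under the outer expectation. Put $\bar s_r:=\max_f\sum_{A\ni f}\lambda_As_{A,r}$, and note that $\bar s_0=0$ and $\E h_r(Y_i)\le\phi(r)$. Using \eqref{eq:stab2} for the terms $h_r(Y_j)+h_r(Y_i)$, we obtain
\begin{equation}\label{eq:first}
\E\ip{w_{x_i}}{X_i}\le\tau_i(R)+C\sum_{1\le r<R}\nu(r)\tau_i(r)\bar s_r+CW+C\,\E M_i .
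\end{equation}

\paragraph{Step 7: Conclusion}
By (c), $\Psi(Y_i)$ is $(3\eta/V)$-graded. Thus \eqref{eq:stab} and \eqref{eq:stab2} give
\[
\ip{w_{x_i}}{\Psi(Y_i)}\le C\ip{w_{x^{(R)}}}{\Psi(Y_i)}+CM_i .
\]
By (a) and (d), there is a $58$-Lipschitz map between $\Psi$ and $2\Psi$. Conditioning on $\M_{i,R}$ therefore gives
\[
\E\ip{w_{x^{(R)}}}{\Psi(Y_i)}\le2\|\E\Psi(Y_i)\|+58\,\tau_i(R).
\]
Since $s_A\le t_A/2$, we have $(D_A-t_A)_+\le(D_A-s_A)_+^2/(2t_A)$. It follows that $\E e(Y_i)\le V\phi(R-1)/(2\eta)\le W/(2\eta)$, and so $\|\E\Psi(Y_i)\|\le3W/\eta$. Combining these bounds with \eqref{eq:step} and \eqref{eq:first},
\[
\E[\Phi(x_i)-\Phi(x_{i-1})]\le\Big(C-\frac1\eta\Big)\E M_i+\frac{CW}\eta+C\tau_i(R)+C\sum_{1\le r<R}\nu(r)\tau_i(r)\bar s_r .
\]
Choose $\eta\le1/C$, so that the first term is nonpositive, and sum over $i$. Since $\sum_i\tau_i(r)\bar s_r=n\tau(r)\bar s_r\le n\phi(r)$, this proves \eqref{eq:goal}. \qed

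\subsection{Proofs of Propositions \ref{pro:frac} and \ref{pro:false}}\label{app:bench}

\begin{proof}[Proof of Proposition \ref{pro:frac}]
We may take $\F$ finite. Let $S_k(f)$ be the centered sum over the blocks in $C_k$, let $n_k$ be the number of nodes in these blocks, and let $\Theta_k$ be the inner sum in $\bar\tau^*$. Then $\sqrt n\,\G_n=\sum_ka_kS_k$ and $\sum_ka_kn_k=n$.

Replace the blocks of $C_k$ by independent copies, from the last to the first. With the earlier blocks fixed and the later copies integrated out, $\sup_fS_k(f)$ is a $1$-Lipschitz function of the current block. So the replacements change its expectation by at most $\Theta_k$ in total.

For independent blocks, Bernstein's inequality bounds $\mathbb P(|S_k(f)-S_k(f')|\ge u)$ by $2\exp(-\min\{u^2/d_2^2,u/d_1\})$, where $d_2=C\sqrt{n_k}\,\Gamma\|f-f'\|_{2p}$ and $d_1=Cq\|f-f'\|_\infty$. Under such a tail bound, \citet[Theorem 2.2.23]{Tal} bounds the expected supremum by $C\{\gamma_2(\F,d_2)+\gamma_1(\F,d_1)\}$. His functionals use the diameters of cells, so they are no larger than ours. Hence
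\[
\E\sup_fS_k(f)\lesssim\sqrt{n_k}\,\Gamma\gamma_2(\F,\|\cdot\|_{2p})+q\,\gamma_1(\F,\|\cdot\|_\infty)+\Theta_k .
\]
For singleton blocks, apply instead part 1 of Corollary \ref{cor:forms}, with $p=R=1$, to the nodes of $C_k$ alone. This gives $\E\sup_fS_k(f)\lesssim\sqrt{n_k}\,\gamma_2(\F,\|\cdot\|_2)+\Theta_k$. In both cases, multiply by $a_k$, sum over $k$, and use $\sum_ka_k\sqrt{n_k}\le\sqrt{K^*n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:false}]
Put $m_k:=K^k$, $\varepsilon_k:=K^{-2k}$ and $H_k:=K^{3k}$, so that $\varepsilon_k^2m_kH_k=1$. Let $Z_i=(Z_i^1,\dots,Z_i^K)$, where $Z_i^k$ is uniform on the $2H_k$ signed coordinate vectors of length $\varepsilon_k$ in $\mathbb R^{H_k}$. Draw $J$ uniformly from $[K]$. Given $J$, all these variables are independent, except that $Z_i^J$ is constant on consecutive intervals of $m_J$ nodes. Let $\F_k:=\{z\mapsto\ip{\sigma}{z^k}:\sigma\in\{0,1\}^{H_k}\}$ and $\F:=\bigcup_k\F_k$.

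Given $J=k$, each coordinate of $\sum_iZ_i^k$ is $\varepsilon_km_k$ times a symmetric variable $T$. Here $\E T^2=\mu:=n/(m_kH_k)\ge1$ and $\E T^4\le4\mu^2$, so $\E T_+\ge\sqrt\mu/4$ by H\"older's inequality. Summing over the $H_k$ coordinates gives $\E\sup_f\G_n(f)\ge1/4$.

For $r\ge1$, resampling $Z_i^J$ when $m_J>r$ produces a copy of $Z_i$ independent of $J$ and $\M_{i,r}$. Hence $\tau(r)\le4\varepsilon_k/K$ for $m_{k-1}\le r<m_k$, and $\tau(R)=0$ for $R:=m_K$. If $D\le2\varepsilon_k$, then $\rho(D,t)\lesssim\varepsilon_k\min\{\varepsilon_k,t\}$, so
\[
\sum_{r<R}\nu(r)\rho(D,\tau(r))\lesssim m_{k-1}\varepsilon_k^2+\frac{\varepsilon_k}K\sum_{j\ge k}m_j\varepsilon_j\lesssim\frac1{KH_k}.
\]
This applies to the cell $\F_k$ and, with $k=1$, to $\F$ itself. Keep $T_l=\{\F\}$ while $2^l<2K$. Then split $\F$ into the classes $\F_k$, leaving the zero function in $\F_1$ only, and split $\F_k$ into singletons once $2^l\ge2H_k$. This sequence is admissible, and the sum in the statement is $O(\sqrt K\,K^{-2}+K^{-1/2})$.
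\end{proof}

\subsection{Proofs of Lemma \ref{lem:geom} and Theorems \ref{thm:finite} and \ref{thm:rates}}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
For the grid, use boxes of side at most $\lfloor r/d\rfloor+1$.

The nodes of the de Bruijn graph are the $k^{r_0}$ words of length $r_0$. A step deletes a letter at one end and appends a letter at the other, so the diameter is at most $r_0$. Consider a walk of at most $r$ steps whose net shift is $z$ and whose intermediate shifts fill an interval of length $\ell=|z|+j$. It has at least $2\ell-|z|=\ell+j$ steps. Its endpoint is determined by $z$, the interval (at most $j+1$ choices) and at most $\ell$ new letters. A ball of radius $r$ thus has at most $\sum_{j\ge0}\sum_{\ell\le r-j}2(j+1)k^\ell\le16k^r$ nodes. Since $V(r_0+1)\le33k^{r_0}$, the components form the required partition.
\end{proof}

All the lower bounds come from one construction. Let $\F_H:=\{z\mapsto\ip{\sigma}{z}:\sigma\in\{0,1\}^H\}$, a class of functions on $\mathbb R^H$.

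\begin{lemma}\label{lem:lower}
Let $r(\cdot):(0,1]\to\mathbb N_0$ and $Q:(0,1]\to[0,\infty)$ be bounded and nonincreasing. For each value $r$ of $r(\cdot)$, let $\mathcal P_r$ be a partition of $N_n$ into sets of diameter at most $r$. Then there are identically distributed data such that, for $\F=\F_H$ and all $r,q\ge1$,
\[
\|D_\F\|_{2p}\le\|Q\|_{L^{2p}},\qquad\tau_\F(r,q)\le4\int_{\{r(u)\ge r\}}Q(u)\,du,\qquad\mathcal E_n\ge\frac1{11}\int_0^1Q\varphi .
\]
The last bound holds for every measurable $\varphi:(0,1]\to[0,1]$ with $\int_0^1\varphi(u)^2|\mathcal P_{r(u)}|\,du\le H$.
\end{lemma}

\begin{proof}
Take a Poisson process on the pairs $(u,B)$ with $u\in(0,1]$ and $B\in\mathcal P_{r(u)}$, whose intensity is Lebesgue measure times counting measure. Give each point an independent uniform label $h\in[H]$ and an independent random sign $\varsigma$. The points with $B\ni i$ form a rate-one process in $u$. Let $U_i$ be the first of them, and let $Z_i$ be $\varsigma\,Q(U_i)$ times the $h$-th coordinate vector, using the marks of that point. Put $Z_i=0$ if there is no such point. The density of $U_i$ is at most one and $D_\F(z)=\|z\|_1$, which gives the first bound.

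Let $I:=\{u:r(u)\ge r\}$, an initial interval. Resample all points with $u\in I$, and call the result $Z'$. The points that are not resampled have sets of diameter less than $r$. So $Z'_{A_2}$ is independent of $Z_{A_1}$ whenever $d_n(A_1,A_2)\ge r$. As $Q$ is nonincreasing,
\[
\|Z_i-Z_i'\|_1\le2Q(U_i)1\{U_i\in I\}+2Q(U_i')1\{U_i'\in I\}.
\]
Taking expectations gives the second bound.

By symmetry, $n\mathcal E_n=\frac H2\,\E|\sum_iZ_{i,1}|$. Let $T$ be the sum of $\varsigma\varphi(u)$ over the points with label $1$. Averaging over the signs and applying Mecke's formula,
\[
\E[Z_{i,1}\sin T]=\frac1H\int_0^1Q(u)\sin\varphi(u)\ \E\Big[1\{\text{no point covers $i$ before $u$}\}\prod_{\text{label }1}\cos\varphi(u')\Big]du .
\]
The event has probability $e^{-u}\ge e^{-1}$. Given the event, the process is Poisson with a smaller intensity. So the product has conditional mean at least
\[
\exp\Big(-\frac1H\int_0^1(1-\cos\varphi(u'))\,|\mathcal P_{r(u')}|\,du'\Big)\ge e^{-1/2}.
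\]
Since $|\sin T|\le1$ and $\sin\varphi\ge\varphi\sin1$, we get $\mathcal E_n\ge\frac12e^{-3/2}\sin(1)\int Q\varphi\ge\frac1{11}\int Q\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For part 1, the case $R=0$ is trivial. For $R\ge1$, let $L\ge1$ be minimal with $2^L\ge H$. Take $T_l=\{\F\}$ for $l<L$, and singletons at level $L$. Since $\rho(D_\F,\tau(r))\le4t(r)$, Theorem \ref{thm:main} with the constant weight $(\sum_{r<R}\nu(r)t(r))^{1/2}$ gives the bound.

For part 2, put $r(u):=\max\{r:t(r)\ge u\}$ and $m(u):=V(r(u)+1)$, so that $|\mathcal P_{r(u)}|\le C_0n/m(u)$. Apply Lemma \ref{lem:lower} with $Q\equiv1/4$ and $\varphi=\varphi_0/\sqrt{C_0}$, taking $\mathsf Z$ to be the unit ball of $\ell^1$. It suffices to find $\varphi_0$ with values in $[0,1]$ such that $\int\varphi_0^2/m\le H/n$ and $I:=\int\varphi_0\ge\mathfrak r_n/2$.

If $\int1/m\le H/n$, take $\varphi_0\equiv1$. Otherwise take $\varphi_0=\min\{1,\lambda m\}$, with $\lambda$ chosen so that $\int\varphi_0^2/m=H/n$. Then $H/n\le\lambda I$. Let $R\ge0$ be minimal with $\lambda V(R+1)>1$. Then $\varphi_0=1$ on $(0,t(R)]$, so $t(R)\le I$. Moreover,
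\[
\sum_{r<R}\nu(r)t(r)=\int\min\{m,V(R)\}\le\int\min\{m,1/\lambda\}=I/\lambda .
\]
Hence $\mathfrak r_n\le2I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Put $\varepsilon:=n^{-1/\kappa}$ and $M:=\varepsilon^{-1/\beta}$.

\emph{Part 1.} Let $R\ge1$ be minimal with $V(R+1)\ge M$. Then $V(R)\le M$ and $\tau(R)\le\varepsilon$. Let $e_l:=2^{-l/\alpha}$, and let $L$ be minimal with $e_L\le\varepsilon$. By part 2 of Corollary \ref{cor:forms}, it suffices to compare $\sum_{l<L}e_l^{1-\alpha/2}\sqrt{\Sigma(e_l)}$ with $\sqrt n\,\varepsilon=\varepsilon^{1-\kappa/2}$. For $e\in[\varepsilon,1]$,
\[
\Sigma(e)\le\sum_{1\le m\le M}\min\{1,m^{-\beta}/e\}^\theta\lesssim
\begin{cases}
e^{-1/\beta}&\text{if }\beta\theta>1,\\
e^{-\theta}\{1+\log(e/\varepsilon)\}&\text{if }\beta\theta=1,\\
e^{-\theta}\varepsilon^{\theta-1/\beta}&\text{if }\beta\theta<1.
\end{cases}
\]
If $\beta\theta>1$, then $\kappa=\max\{2,\alpha+1/\beta\}$ and the terms are $O(e_l^{1-(\alpha+1/\beta)/2})$. They sum to $O(\varepsilon^{1-\kappa/2})$ unless $\alpha+1/\beta=2$, in which case $\kappa_0=2$.

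If $\beta\theta<1$, then $\kappa=\kappa_0>2$ and the terms are $O(\varepsilon^{(\theta-1/\beta)/2}e_l^{(2-\theta-\alpha)/2})$. They sum to $O(\varepsilon^{1-\kappa/2})$ unless $\alpha=2-\theta$.

If $\beta\theta=1$ and $\alpha>2-\theta$, the sum is dominated by its last terms and is again $O(\varepsilon^{1-\kappa/2})$. If $\beta\theta=1$ and $\alpha\le2-\theta$, then $\kappa_0=2$.

In each excluded case there are $O(\log n)$ terms, each $O(\varepsilon^{1-\kappa/2}\sqrt{\log n})$.

\emph{Part 2.} If $\kappa=2$, apply Lemma \ref{lem:lower} with $r(\cdot)\equiv0$, $Q\equiv1$, $H=1$ and $\varphi\equiv n^{-1/2}$. Otherwise take $r(\cdot)\equiv r_0$, and note that $|\mathcal P_{r_0}|\le C_0^2\,n/M=C_0^2\,\varepsilon^{-\max\{\alpha,2-\theta\}}$. Put $c:=C_0^{-\beta}/4$ and choose
\begin{align*}
&H=\lfloor\varepsilon^{-\alpha}\rfloor,\quad Q\equiv c\varepsilon,\quad\varphi\equiv(2C_0)^{-1}&&\text{if }\alpha\ge2-\theta,\\
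&H=1,\quad Q=c\,\varepsilon^{\theta-1}1_{(0,\varepsilon^{2-\theta}]},\quad\varphi=C_0^{-1}1_{(0,\varepsilon^{2-\theta}]}&&\text{if }\alpha<2-\theta .
\end{align*}
In both cases $\int\varphi^2|\mathcal P_{r_0}|\le H$ and $\int Q=c\varepsilon$, so $\mathcal E_n\gtrsim\varepsilon$. The coefficient $\tau_\F(r,q)$ vanishes for $r>r_0$, and for $r\le r_0$ it is at most $4c\varepsilon\le V(r+1)^{-\beta}$. Finally, $\|Q\|_{L^{2p}}\le H^{-1/\alpha}$ in both cases. So the entropy condition in \eqref{eq:poly} holds for the sequence that splits $\F_H$ into singletons at the first $l\ge1$ with $2^l\ge H$.
\end{proof}

\end{document}
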